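# Global Boundary Stabilization of Multidimensional Reaction-Diffusion PDEs with Odd Nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper characterizes global stabilizability of reaction-diffusion Partial Differential Equations (PDEs) with odd, superlinearly damping nonlinearities. The spatial dimension, the domain, the actuated part of the boundary and the number of unstable modes are arbitrary. We prove that one elliptic sign condition is necessary and sufficient. When it holds, a bounded finite-dimensional feedback gives global exponential stability at any prescribed rate, and a single open-loop bang-bang input steers any bounded set of states close to the origin. For spatially homogeneous nonlinearities, the condition holds whenever the actuators cover the part of the boundary that is hidden from some direction. For the Allen-Cahn equation on a ball, the threshold is a hemisphere. A counterexample shows that the criterion fails without oddness in every dimension above one. The proofs rest on Borsuk's antipodal theorem.

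## 1. Introduction

Global boundary stabilization of unstable semilinear parabolic PDEs has mostly been studied for nonlinearities of linear growth [12,14,15]. The recent paper [19] treats globally Lipschitz terms in up to three dimensions. For superlinear terms, designs based on linearization give local results [2,3,28]. Karafyllis and Krstic [13] obtained a global result for reaction terms with superlinear damping. Their theorem concerns an interval and allows at most one unstable mode, and they pose the case of several unstable modes as a problem.

More is known about open-loop control. Coron and Trélat [5] showed on an interval that the state can be moved along any path of steady states, and Pighin and Zuazua [23] proved this in every dimension. The difficulty is to find the path. In one dimension, steady states solve an ordinary differential equation [5,24], and the 1-D Allen-Cahn equation with localized interior control is globally null controllable in large time [20]. In higher dimensions, Ruiz-Balet and Zuazua [26] obtain paths by restricting radial solutions from a large ball, which requires actuation on the entire boundary. The papers [24,26] also identify steady barriers as obstructions under state constraints. For actuation on part of the boundary of a multidimensional domain, we know of no global result that allows superlinear damping and arbitrary instability, even in open loop.

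The present paper solves this problem for odd nonlinearities, a class that contains the Allen-Cahn (Chafee-Infante) equation. The main new idea is topological. By Borsuk's theorem, the connected component of the origin in the set of steady states has odd degree over the boundary data. It must therefore reach a stable steady state produced by a large input. A controller with one scalar state can follow this component back to the origin. No description of the steady states is needed.

Several tools are borrowed. The continuation argument follows the pattern of Rabinowitz [25], and the parametrization of bang-bang inputs by a sphere is that of Hobby and Rice [11]. Slow motion along steady states comes from [5], and the scalar controller state is in the spirit of reference governors [8]. The geometric results adapt the moving planes of Berestycki and Nirenberg [4] and the local minimizers of Kohn and Sternberg [16].

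Section 2 states the results, and Section 3 collects basic estimates. The proofs are in Section 4, and Section 5 lists some remaining questions.

**Notation.**

* $u[t]$ is the profile $u(t,\cdot)$. The norm of $L^p$ is $\|\cdot\|_p$, and $v_\pm=\max(\pm v,0)$.
* $\nu$ is the outer unit normal, and $|F|$ is the Lebesgue measure of a set $F$.
* $\psi_1,\psi_2,\dots$ is an orthonormal eigenbasis of the Dirichlet Laplacian, ordered by eigenvalue. $P_N$ is the orthogonal projection onto the span of $\psi_1,\dots,\psi_N$.
* $C$ denotes a constant that may change from line to line.

## 2. Problem Statement and Main Results

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected open set with $C^\infty$ boundary. Let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. We study

$$u_t=\Delta u+f(x,u)\ \text{ in }\Omega,\qquad u=U\ \text{ on }\partial\Omega,\qquad u[0]=u_0\in L^\infty(\Omega).\tag{2.1}$$

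A diffusion coefficient can be removed by rescaling time. An *input* is a piecewise continuous map $t\mapsto U[t]\in C^0(\partial\Omega)$ that vanishes outside $\Gamma$. Its size is not restricted. We assume that $f\in C^1(\bar\Omega\times\mathbb R)$ and

$$f(x,0)=0,\qquad f(x,u)/u\to-\infty\ \text{ as }|u|\to\infty,\ \text{uniformly in }x.\tag{2.2}$$

Except in Theorem 2.4, we also assume that

$$f(x,-u)=-f(x,u).\tag{2.3}$$

Fix $R>0$ such that $uf(x,u)<0$ for $|u|\ge R$. Let $\mathcal G$ be the space of smooth functions on $\partial\Omega$ with compact support in $\Gamma$. A *steady state with data $g$* is a solution $\phi\in C^2(\bar\Omega)$ of $\Delta\phi+f(x,\phi)=0$ with $\phi=g$ on $\partial\Omega$.

**Theorem 2.1:** *Under (2.2) and (2.3), the following statements are equivalent.*

**(a)** *For every $u_0\in L^\infty(\Omega)$ and $\varepsilon>0$, some input gives $\|u[T]\|_2\le\varepsilon$ at some time $T$.*

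**(b)** *There is a non-zero $g\in\mathcal G$, $g\ge0$, such that every steady state with data $g$ is non-negative.*

**(c)** *There is $g\in\mathcal G$ with the following property. For all $r,\varepsilon>0$ there is a piecewise constant function $s:[0,T]\to\{-1,1\}$ such that the input $U[t]=s(t)g$ gives $\|u[T]\|_2\le\varepsilon$ for every $u_0$ with $\|u_0\|_\infty\le r$.*

**(d)** *For every $\sigma>0$ there exist $b_1,\dots,b_m\in\mathcal G$, an integer $N$, bounded locally Lipschitz functions $k_1,\dots,k_m,h:[0,1]\times\mathbb R^N\to\mathbb R$ and a constant $G$ with the following property. System (2.1) with the controller*

$$U=\sum_{j=1}^m k_j(\theta,y)\,b_j,\qquad \dot\theta=h(\theta,y),\qquad y=\Big(\int_\Omega u\psi_i\,dx\Big)_{i=1}^N\tag{2.4}$$

*has a unique global solution for every $u_0\in L^\infty(\Omega)$ and $\theta(0)=\theta_0\in[0,1]$. This solution satisfies $\theta(t)\in[0,1]$ and, for $p=2$ and $p=\infty$,*

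$$\|u[t]\|_p+\theta(t)\le G e^{-\sigma t}\big(\|u_0\|_p+\theta_0\big),\qquad t\ge0.\tag{2.5}$$

**Remark 2.2:** **(i)** Statement (a) is a minimal requirement. If (b) fails, no controller of any kind makes the origin globally attractive.

**(ii)** With $\theta_0=0$, estimate (2.5) is the $L^2$ estimate of [13] with an arbitrary rate. It also gives exponential stability in the sup-norm, where [13] obtains convergence. Unlike the controller of [13], ours is nonlinear and has a state.

**(iii)** The input in (c) uses one actuator and no measurement. The linearization with this actuator need not be stabilizable, as happens for constant $g$ on a ball with an unstable non-radial mode.

**(iv)** Combined with local null controllability [7,23], statement (d) gives exact null controllability in large time.

Condition (b) can be checked geometrically. For a unit vector $e$, define the hidden part of the boundary

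$$\Gamma_e=\{x\in\partial\Omega:\ x+te\in\Omega\text{ for some }t>0\}.$$

For convex $\Omega$, this is the set where $\nu\cdot e<0$.

**Theorem 2.3:** **(i)** *Let $f=f(u)$ satisfy (2.2), (2.3). If $\overline{\Gamma_e}\subseteq\Gamma$ for some $e$, then (a)–(d) hold.*

**(ii)** *Let $d\ge2$, let $\Omega$ be the unit ball and let $f(u)=q(u-u^3)$. If $\bar\Gamma$ lies in an open hemisphere, then (a)–(d) fail for all sufficiently large $q$.*

Without oddness one would impose (b) together with its mirror image for negative data. This is not sufficient, even with actuation on the entire boundary.

**Theorem 2.4:** *Let $d\ge2$, let $\Omega$ be the unit ball and let $\Gamma=\partial\Omega$. There is a smooth $f$ satisfying (2.2) such that every steady state with data $1$ is positive, every steady state with data $-1$ is negative, and (a) fails.*

**Example 2.5:** Consider $u_t=p\Delta u+qu-Bu^3$ with $p,q,B>0$ on the unit ball, $d\ge2$, actuated on a spherical cap. The number of unstable modes grows like $(q/p)^{d/2}$. If the cap is larger than a hemisphere, the origin is globally exponentially stabilizable at any rate for all $p,q,B$. If the cap is smaller than a hemisphere and $q/p$ is large, the origin cannot even be approached from some initial states. On an interval with one actuated end, Theorem 2.3(i) applies for all $q$, while the corresponding example in [13] requires $q/(p\pi^2)$ to be below about $1.34$. ◁

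## 3. Existence of Solutions and Basic Estimates

Let $S(t)$ be the Dirichlet heat semigroup and $D$ the harmonic extension operator. Set $Q(t)=-\Delta S(t)D$. The operators $S(t)$ and $Q(t)$ preserve positivity, and $S(t)1+\int_0^tQ(\tau)1\,d\tau=1$. Since $D$ maps $L^2(\partial\Omega)$ into the domain of $(-\Delta)^{1/5}$ (see [18, Chapter 3]), we have for $t>0$

$$\begin{gathered}\|S(t)v\|_\infty\le Ct^{-d/4}\|v\|_2,\qquad \|(-\Delta)^{1/10}S(t)v\|_2\le Ct^{-1/10}\|v\|_2,\\ \|Q(t)b\|_2+\|(-\Delta)^{1/10}Q(t)b\|_2\le Ct^{-9/10}\|b\|_\infty .\end{gathered}\tag{3.1}$$

A *solution* of (2.1) is a function $u\in C^0([0,\infty);L^2(\Omega))$, bounded on bounded time intervals, such that

$$u[t]=S(t)u_0+\int_0^t\big(S(t-\tau)f(\cdot,u[\tau])+Q(t-\tau)U[\tau]\big)\,d\tau.\tag{3.2}$$

We use the standard facts that this solution exists, is unique, is classical inside $\Omega$ for $t>0$, and obeys the comparison principle. Solutions of linear equations are understood in the same way.

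**Lemma 3.1:** *Let $w$ be a bounded solution on $[0,T]$ of $w_t=\Delta w+cw+r$, with $w=W$ on $\partial\Omega$ and $w[0]=w_0$. Suppose that $c,r$ are bounded and that, for constants $L,\omega\ge0$,*

$$c\le L,\qquad \|W[t]\|_\infty\le\omega+L\sup_{\tau\le t}\|w[\tau]\|_2 .$$

*Then, with $C$ depending only on $\Omega,T,L$,*

$$\|w[t]\|_2\le C\Big(\|w_0\|_2+\omega+\int_0^T\|r[\tau]\|_2\,d\tau\Big).$$

*If $r=0$, then also*

$$\|w[t]\|_\infty\le C\big(\min(\|w_0\|_\infty,\,t^{-d/4}\|w_0\|_2)+\omega\big).$$

**Proof:** Comparison with the equation having the constant potential $L$ gives

$$|w[t]|\le e^{Lt}\Big(S(t)|w_0|+\int_0^t\big(S(t-\tau)|r[\tau]|+Q(t-\tau)|W[\tau]|\big)\,d\tau\Big).\tag{3.3}$$

The first estimate follows from (3.1) and the singular Gronwall inequality [10, Lemma 7.1.1], applied to $\sup_{\tau\le t}\|w[\tau]\|_2$. It bounds $W$, and the second estimate then follows from (3.3). ◁

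The difference of two bounded solutions of (2.1) solves such a linear equation with $r=0$.

**Lemma 3.2:** *Let $\rho\ge R$, $\|u_0\|_\infty\le\rho$ and $|U|\le\rho$. Then $|u|\le\rho$. Moreover, $\|u[t]-P_Nu[t]\|_2\to0$ as $N\to\infty$, uniformly over $t\ge1$ and over all such $u_0,U$.*

**Proof:** The constants $\pm\rho$ are a supersolution and a subsolution. Formula (3.2) on $[t-1,t]$ and (3.1) then bound $\|(-\Delta)^{1/10}u[t]\|_2$. ◁

**Lemma 3.3:** *Let $g\in\mathcal G$, $g\ge0$, and $\rho\ge R$. The solution $\underline u$ with $u_0=-\rho$ and $U=g$ converges in $L^2$ to the least steady state $\phi_g$ with data $g$. The map $g\mapsto\phi_g$ is non-decreasing, and $-R\le\phi_g\le\max(R,\|g\|_\infty)$.*

**Proof:** This is the monotone method [27]. Since $-\rho$ is a subsolution, $\underline u$ increases to a steady state. By the maximum principle, every steady state with data $\tilde g\ge g$ lies between $-R$ and $\max(R,\|\tilde g\|_\infty)$. By comparison it lies above $\underline u$. ◁

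Thus (b) says that $\phi_g\ge0$ for some non-zero $g\in\mathcal G$, $g\ge 0$.

## 4. Proofs of Main Results

We first prove six propositions, which together give Theorem 2.1.

**Proposition 4.1:** *Statement (a) implies statement (b).*

**Proof:** Choose $g_1\le g_2\le\dots$ in $\mathcal G$, with $0\le g_1\le1$ and $g_1\neq0$, tending to $+\infty$ uniformly on compact subsets of $\Gamma$. Write $\phi_k=\phi_{g_k}$.

Let $u$ be the solution with $u_0=-R$ and an arbitrary input $U$. Let $u^k$ be the solution with the same initial state and input $\min(U,g_k)$. These inputs converge to $U$ uniformly on $[0,T]$, so $u^k[T]\to u[T]$ in $L^2$. By comparison $u^k\le\phi_k$. Hence $\lim_k\|(\phi_k)_-\|_2\le\|u[T]\|_2$, and (a) shows that this limit is zero. Since $(\phi_k)_-\le R$, the convergence holds in every $L^p$ with $p<\infty$.

Take $L>0$ with $|f(x,u)|\le L|u|$ for $-R\le u\le1$. Define $z$ and $r_k$ by

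$$(L-\Delta)z=0,\quad z|_{\partial\Omega}=g_1,\qquad (L-\Delta)r_k=2L(\phi_k)_-,\quad r_k|_{\partial\Omega}=0 .$$

Then $z\le1$, and Hopf's lemma gives $z\ge c\operatorname{dist}(x,\partial\Omega)$ for some $c>0$. Also $r_k\ge0$ and $r_k\to0$ in $C^1(\bar\Omega)$. Therefore $z-r_k\ge0$ for large $k$.

On the open set $\{\phi_k<z-r_k\}$ we have $\phi_k<1$, so

$$(L-\Delta)(\phi_k-z+r_k)=f(x,\phi_k)+L\phi_k+2L(\phi_k)_-\ge0 .$$

Since $g_k\ge g_1$, the maximum principle shows that this set is empty. Thus $\phi_k\ge0$ for large $k$. ◁

For $v\in C^0(\bar\Omega)$, let $A_v=\Delta+f_u(x,v(x))$ with homogeneous Dirichlet conditions.

**Proposition 4.2:** *If (b) holds, then $g$ can be chosen so that, in addition, the largest eigenvalue of $A_{\phi_g}$ is negative.*

**Proof:** For $M\ge1$ we have $\phi_{Mg}\ge\phi_g\ge0$. The function $M\mapsto\int_\Omega\phi_{Mg}$ is monotone, so it is differentiable at some $M>1$. For $M'\downarrow M$ set

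$$z=\frac{\phi_{M'g}-\phi_{Mg}}{M'-M}\ge0 .$$

Then $z$ stays bounded in $L^1$. By elliptic estimates, $\phi_{M'g}\to\phi_{Mg}$ uniformly. Hence $\Delta z+c'z=0$ and $z|_{\partial\Omega}=g$, where $c'\to c:=f_u(x,\phi_{Mg})$ uniformly.

Let $\lambda$ be the largest eigenvalue of $\Delta+c$, with eigenfunction $\psi>0$. Green's formula gives

$$-\lambda\int_\Omega z\psi+\int_\Omega(c-c')z\psi=-\int_{\partial\Omega}g\,\partial_\nu\psi .$$

The right side is a positive constant, by Hopf's lemma. The second integral on the left tends to zero. So $\lambda<0$, and we replace $g$ by $Mg$. ◁

Until the end of the proof of Theorem 2.1, we assume (b). We fix this $g$, put $\phi=\phi_g\ge0$, and let $-\kappa<0$ be the largest eigenvalue of $A_\phi$.

The next proposition is the key step. It uses Borsuk's theorem [6, §8]: if $O$ is a bounded, open, symmetric neighborhood of $0$ in a Banach space, and $H$ is an odd compact map with no fixed point on $\partial O$, then the Leray-Schauder degree $\deg(I-H,O,0)$ is odd.

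**Proposition 4.3:** *There is a compact connected set $\mathcal C\subset C^0(\bar\Omega)\times[-1,1]$ containing $(0,0)$ and $(\phi,1)$ such that, for each $(v,s)\in\mathcal C$, the function $v$ is a steady state with data $sg$ and $|v|\le\phi$.*

**Proof:** Take $L>0$ such that $f(x,u)+Lu$ is non-decreasing in $u$ for $|u|\le\|\phi\|_\infty$. For $v\in C^0(\bar\Omega)$ put $\tilde v=\max(-\phi,\min(v,\phi))$. For $|s|\le1$ let $H(v,s)$ be the solution $w$ of

$$(L-\Delta)w=f(x,\tilde v)+L\tilde v,\qquad w|_{\partial\Omega}=sg .$$

The map $H$ is continuous, has relatively compact range, and satisfies $H(-v,-s)=-H(v,s)$. The maximum principle gives $|H(v,s)|\le\phi$. Hence

$$\Sigma=\{(v,s):v=H(v,s)\}$$

is a compact symmetric set of steady states with $|v|\le\phi$, and it contains $(0,0)$. Since $\phi$ is the least steady state with data $g$, the only points of $\Sigma$ with $|s|=1$ are $\pm(\phi,1)$.

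Suppose that $(\phi,1)$ is not in the component $\mathcal C$ of $(0,0)$ in $\Sigma$. In a compact metric space, a component is the intersection of the open and closed sets containing it. So some open and closed subset $\Sigma_1$ of $\Sigma$ contains $(0,0)$ but not $(\phi,1)$. The set $\Sigma_0=\Sigma_1\cap(-\Sigma_1)$ is open and closed in $\Sigma$, is symmetric, contains $(0,0)$, and has no point with $|s|=1$.

Let $O$ be the open $\eta$-neighborhood of $\Sigma_0$ in $C^0(\bar\Omega)\times\mathbb R$. Choose $\eta$ so small that $\bar O$ meets neither $\Sigma\setminus\Sigma_0$ nor $\{|s|\ge1\}$. Then $\partial O\cap\Sigma=\emptyset$. By homotopy invariance, the degree of $I-H(\cdot,s)$ on the slice $O_s$ is independent of $s\in[0,1]$. It vanishes at $s=1$, because $O_1$ is empty. It is odd at $s=0$, by Borsuk's theorem. This is a contradiction. ◁

**Proposition 4.4:** *Statement (b) implies statement (c).*

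**Proof:** Let $\rho=\max(r,R,\|g\|_\infty)$, and let $\underline u$ be as in Lemma 3.3. All solutions below are bounded by $\rho$. By (3.3), there is $L\ge0$ such that the $L^2$ distance between two of them with the same input grows at most by the factor $e^{Lt}$.

*Step 1: states between $-\phi$ and $\phi$.* The set $\mathcal I=\{v:|v|\le\phi\}$ is invariant under inputs $s(t)g$ with $|s|\le1$. For $s\equiv1$, solutions starting in $\mathcal I$ lie between $\underline u$ and $\phi$, so they converge to $\phi$ in $L^2$, uniformly over $\mathcal I$. By oddness, for $s\equiv-1$ they converge uniformly to $-\phi$.

Use Lemma 3.2 to fix $N$ with $\|u[t]-P_Nu[t]\|_2\le\varepsilon/3$ for $t\ge1$. Choose $\ell_N,\ell_{N-1},\dots,\ell_0\ge1$, in this order, such that holding $s=1$ or $s=-1$ for any time at least $\ell_j$ maps $\mathcal I$ into a set of $L^2$ diameter at most

$$\frac\varepsilon3\exp\Big(-L\sum_{i>j}\ell_i\Big).$$

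Put $\ell=\sum_j\ell_j$. To a unit vector $\xi=(\xi_0,\dots,\xi_N)$ we associate the function $s$ that equals $\operatorname{sgn}\xi_j$ on consecutive intervals of lengths $\ell\xi_j^2$, $j=0,\dots,N$. Let $X(\xi)$ be the resulting state at time $\ell$ when $u_0=0$.

The map $X$ is odd. It is continuous into $L^2$ by (3.3) and (3.1), because the inputs for nearby $\xi$ differ only on a set of times of small measure. The Borsuk-Ulam theorem says that a continuous odd map from the $N$-sphere to $\mathbb R^N$ has a zero. It gives $\xi$ with $P_NX(\xi)=0$, and hence $\|X(\xi)\|_2\le\varepsilon/3$.

Let $j$ be the last index with $\ell\xi_j^2\ge\ell_j$. It exists because both families sum to $\ell$. The intervals after the $j$-th have total length at most $\sum_{i>j}\ell_i$. Therefore this input maps $\mathcal I$ into a set of diameter at most $\varepsilon/3$. This set contains $X(\xi)$, so its elements have norm at most $2\varepsilon/3$.

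*Step 2: general states.* Before this input, apply $s=-1$ for a time $T_1$ and then $s=1$ for a time $T_2$. Comparison and oddness give $u[T_1]\le-\underline u[T_1]$. Since $\phi\ge0$, it follows that

$$\|(u[T_1]-\phi)_+\|_2\le\|\underline u[T_1]-\phi\|_2 .$$

During the second interval, compare $u$ from above with the solution starting at $\max(u[T_1],\phi)$, and from below with $\underline u$. This yields

$$\|u[T_1+T_2]-\phi\|_2\le e^{LT_2}\|\underline u[T_1]-\phi\|_2+\|\underline u[T_2]-\phi\|_2 .$$

Choose first $T_2$ and then $T_1$ so that the right side is at most $e^{-L\ell}\varepsilon/3$. Since $\phi\in\mathcal I$, Step 1 gives (c). ◁

We turn to the feedback design and fix $\sigma>0$. For $(v,s)\in\mathcal C$, the number $s$ is determined by $v$, so we also write $v\in\mathcal C$.

**Proposition 4.5:** *There exist $b_1=g,b_2,\dots,b_m\in\mathcal G$, a time $T_0>0$ and a continuous map $\mathcal C\ni v\mapsto K_v\in\mathcal L(L^2,\mathbb R^m)$ with $K_\phi=0$, such that the solution operator $E_v(t)$ of*

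$$w_t=\Delta w+f_u(x,v)w,\qquad w|_{\partial\Omega}=\sum_j(K_vw)_j\,b_j$$

*satisfies, in the operator norm of $L^2$,*

$$\|E_v(t)\|\le\tfrac1{16}\quad(t\ge T_0,\ v\in\mathcal C),\qquad \|E_0(T_0)\|\le\tfrac1{16}e^{-\sigma T_0}.$$

**Proof:** *Actuators.* Let $b_2,b_3,\dots\in\mathcal G$ be dense in $L^2(\Gamma)$. We claim that for some $m$, no eigenfunction $\psi$ of any $A_v$, $v\in\mathcal C$, with eigenvalue at least $-\sigma$ satisfies $\int_{\partial\Omega}b_j\partial_\nu\psi=0$ for all $j\le m$.

Otherwise, take a normalized counterexample for each $m$. By compactness of $\mathcal C$ and elliptic estimates, a subsequence converges in $C^1(\bar\Omega)$ to a normalized eigenfunction $\psi$ of some $A_v$, with $\psi=\partial_\nu\psi=0$ on $\Gamma$. Its extension by zero across $\Gamma$ satisfies $|\Delta\psi|\le C|\psi|$ and vanishes on an open set. Unique continuation [1] gives $\psi=0$, a contradiction.

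*Gains.* For $(v,s)\in\mathcal C$ put $\gamma=\sigma(1-|s|)$ and $\tilde A=A_v+\gamma$. Choose $\mu>\kappa$ such that $-\mu$ is not an eigenvalue of $\tilde A$. Let $\Pi$ be the spectral projection of $\tilde A$ for $(-\mu,\infty)$. Under the input $\sum_ja_jb_j$, the linearized equation gives

$$\tfrac{d}{dt}\Pi w=A_v\Pi w+Ba,\qquad \int_\Omega (Ba)\psi=-\sum_ja_j\int_{\partial\Omega}b_j\partial_\nu\psi\quad(\psi\in\operatorname{ran}\Pi).$$

On the finite-dimensional space $\operatorname{ran}\Pi$, consider the problem of minimizing

$$\int_0^\infty\big(\|(\tilde A+\kappa)_+z\|_2^2+|a|^2\big)\,dt\qquad\text{subject to }\dot z=\tilde Az+Ba,$$

where $(\tilde A+\kappa)_+$ is the positive part of the symmetric operator $\tilde A+\kappa$. By the Hautus test and the choice of $m$, the system is stabilizable. It is detectable, because the state weight is positive on every eigenspace with a non-negative eigenvalue. Under these two conditions the optimal control is a feedback $a=Fz$, the matrix $\tilde A+BF$ is Hurwitz, and $F$ depends continuously on the data [17]. Set $K_v=F\Pi$.

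Modes with eigenvalue at most $-\kappa$ neither enter the cost nor influence other modes. Hence $K_v$ does not depend on $\mu$. Near any point of $\mathcal C$ we may keep $\mu$ fixed, and then $\Pi$ varies continuously as an operator from $L^2$ to $H^2$. So $K_v$ is continuous. At $(\phi,1)$ the state weight vanishes, and therefore $K_\phi=0$.

*Decay.* In closed loop, $\Pi w$ and $a$ decay exponentially at a rate greater than $\gamma$. By linearity and Lemma 3.1,

$$\|(I-\Pi)w[t+1]\|_2\le e^{-\gamma-\mu}\|(I-\Pi)w[t]\|_2+C\sup_{[t,t+1]}|a| .$$

Hence $e^{\gamma t}\|E_v(t)\|\to0$ for each $v$, and $\gamma=\sigma$ at $v=0$. By Lemma 3.1, $E_v(t)$ is norm-continuous in $v$, uniformly on bounded time intervals. An inequality $\|E_v(t_v)\|<1/2$ therefore persists near $v$. The semigroup property and compactness of $\mathcal C$ give uniform exponential decay, so any large $T_0$ works. ◁

Fix $\rho\ge\max(R,2\sum_j\|b_j\|_\infty)$ such that

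$$uf(x,u)\le-\sigma u^2\quad\text{for }|u|\ge\rho,\tag{4.1}$$

and let $\mathcal A=\{u:\|u\|_\infty\le\rho\}$. Let $\operatorname{sat}$ be the projection of $\mathbb R$ onto $[-2,2]$.

To each $\zeta=(v,s,K,\alpha)$ in the Banach space $\mathcal Z=L^2\times\mathbb R\times\mathcal L(L^2,\mathbb R^m)\times\mathbb R$ we associate a static feedback and an error functional:

$$U_\zeta(u)=\sum_j\operatorname{sat}(a_j)\,b_j,\quad\text{where } a=(s,0,\dots,0)+K(u-v),$$

$$V_\zeta(u)=\|(u-v)_+-\alpha(u-v)_-\|_2 .$$

Both are Lipschitz on bounded subsets of $\mathcal Z\times L^2$. Since $|U_\zeta|\le\rho$, these inputs leave $\mathcal A$ invariant. Define $Z=Z_1\cup Z_2\cup Z_3$, where

$$Z_1=\{(v,s,K_v,1):(v,s)\in\mathcal C\},$$

$$Z_2=\{(\phi,1,0,\alpha):0\le\alpha\le1\},\qquad Z_3=\{(\phi,s,0,0):|s|\le1\}.$$

The set $Z$ is compact and connected. It contains $\zeta^0=(0,0,K_0,1)$, which stabilizes the origin locally, and $\zeta^1=(\phi,-1,0,0)$, which applies the constant input $-g$.

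**Proposition 4.6:** *There exist $\delta>0$ and $T\ge T_0$ such that the following hold for all $u_0\in\mathcal A$.*

**(i)** *Let $\zeta\in Z$ and $U=U_\zeta(u)$. If $V_\zeta(u_0)\le3\delta$, or if $\zeta=\zeta^1$, then $V_\zeta(u[t])\le\delta/2$ for all $t\ge T$.*

**(ii)** *For all sufficiently large $N$, if $U=U_{\zeta^0}(P_Nu)$ and $\|u_0\|_2\le3\delta$, then $\|u[T_0]\|_2\le e^{-\sigma T_0}\|u_0\|_2$.*

**Proof:** Let $\zeta\in Z_1$ and $w=u-v$. Lemma 3.1 gives, on $(0,2T_0]$ and uniformly over $Z_1$,

$$\|w[t]\|_2\le C\|w_0\|_2,\qquad \|w[t]\|_\infty\le Ct^{-d/4}\|w_0\|_2 .$$

In particular, the saturation is inactive when $\|w_0\|_2$ is small.

The remainder $r=f(x,u)-f(x,v)-f_u(x,v)w$ satisfies $|r|\le\varpi(|w|)|w|$, where $\varpi$ is a bounded modulus of continuity of $f_u$ on $\bar\Omega\times[-\rho,\rho]$. By dominated convergence, $\int_0^{2T_0}\|r[t]\|_2\,dt=o(\|w_0\|_2)$ as $\|w_0\|_2\to0$, uniformly. Apply Lemma 3.1 to $w[t]-E_v(t)w_0$. We obtain $\delta>0$ such that $\|w_0\|_2\le3\delta$ implies

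$$\|w[t]-E_v(t)w_0\|_2\le\tfrac1{48}e^{-\sigma T_0}\|w_0\|_2,\qquad 0\le t\le2T_0 .$$

Hence $\|w[t]\|_2\le\|w_0\|_2/12$ on $[T_0,2T_0]$. Iteration gives

$$\|w[t]\|_2\le\delta/4\qquad\text{for all }t\ge T_0.\tag{4.2}$$

For $\zeta=\zeta^0$ we also get $\|u[T_0]\|_2\le e^{-\sigma T_0}\|u_0\|_2/12$. By Lemma 3.1, replacing $u$ by $P_Nu$ in this feedback changes $u[T_0]$ by at most $C\|K_0(I-P_N)\|\,\|u_0\|_2$. Since $K_0$ has finite rank, $\|K_0(I-P_N)\|\to0$. This proves (ii).

Let $\underline u$ be as in Lemma 3.3, and choose $T\ge T_0$ with $\|\underline u[t]-\phi\|_2\le\delta/4$ for $t\ge T$. For $\zeta\in Z_2\cup Z_3$ the input is the constant $sg\le g$. So $u$ lies below the solution with input $g$ that starts at $\max(u_0,\phi)$. If $V_\zeta(u_0)\le3\delta$, then (4.2) applies to that solution, because $K_\phi=0$. Therefore

$$\|(u[t]-\phi)_+\|_2\le\delta/4\qquad\text{for }t\ge T .$$

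This settles $Z_3$. On $Z_2$ we have in addition $u\ge\underline u$, so $\|(u[t]-\phi)_-\|_2\le\delta/4$ for $t\ge T$.

Finally, for $\zeta=\zeta^1$ and any $u_0\in\mathcal A$ we have $u\le-\underline u$. Since $\phi\ge0$, this gives $(u-\phi)_+\le|\underline u-\phi|$, and (i) follows. ◁

**Proof of Theorem 2.1:** Each of (c) and (d) implies (a). By Propositions 4.1 and 4.4, it remains to derive (d) from (b).

*Step 1: robustness.* There is $\eta\in(0,\delta]$ with the following property.

**(R)** Let $\zeta\in Z$. Let $u$ be a solution in $\mathcal A$ on $[0,2T]$ with input $U_{\tilde\zeta(t)}(\hat u[t])$, where $\|\tilde\zeta(t)-\zeta\|\le\eta$ and $\|\hat u[t]-u[t]\|_2\le\eta$. If $V_{\tilde\zeta(0)}(\hat u[0])\le2\delta$, or if $\zeta=\zeta^1$, then $V_{\tilde\zeta(t)}(\hat u[t])\le\delta$ on $[T,2T]$.

Indeed, by Lemma 3.1, $u$ stays within $C\eta$ in $L^2$ of the solution with feedback $U_\zeta$ and the same initial state. Property (R) then follows from Proposition 4.6(i) and the Lipschitz continuity of $V$.

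*Step 2: the controller.* The open $\eta/2$-neighborhood of $Z$ in $\mathcal Z$ is connected, hence polygonally connected. So it contains a Lipschitz path $\zeta(\theta)$, $\theta\in[0,1]$, with $\zeta(\theta)=\zeta^0$ for $\theta\le1/3$ and $\zeta(\theta)=\zeta^1$ for $\theta\ge2/3$.

Choose $\varepsilon\in(0,1/3]$ with $2T\varepsilon\operatorname{Lip}(\zeta)\le\eta/2$. Choose $N$ so large that Proposition 4.6(ii) holds and the error in Lemma 3.2 is at most $\eta$. Write $V=V_{\zeta(\theta)}(P_Nu)$ and $\chi=\min(1,(V/\delta-1)_+)$. The controller is

$$U=U_{\zeta(\theta)}(P_Nu),\qquad \dot\theta=\chi\min(\varepsilon,1-\theta)-(1-\chi)\min(\varepsilon,\sigma\theta).\tag{4.3}$$

Thus $\theta$ moves toward $0$ when $V\le\delta$ and toward $1$ when $V\ge2\delta$.

The controller has the form (2.4), the interval $[0,1]$ is invariant for $\theta$, and $|\dot\theta|\le\varepsilon$. Since $|U|\le\rho$, every solution is bounded by $\max(\rho,\|u_0\|_\infty)$. We may therefore truncate $f$, and the contraction principle applied to (3.2) and (4.3) gives a unique global solution.

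*Step 3: every solution is captured.* Let $u_0\in\mathcal A$. On any time interval of length $2T$, the point $\zeta(\theta(t))$ stays within $\eta$ of a single point of $Z$. Hence (R) applies, with $\hat u=P_Nu$, on every such interval in $[1,\infty)$.

Suppose that $V>2\delta$ throughout $[1,1+1/\varepsilon+2T]$. Then $\theta\ge2/3$ on the last $2T$ units of this interval. Property (R) with $\zeta=\zeta^1$ gives $V\le\delta$ at its end, a contradiction. So $V(t_1)\le2\delta$ for some $t_1$ in that interval.

Applying (R) at the times $t_1,t_1+T,t_1+2T,\dots$ shows that $V\le\delta$ for all $t\ge t_1+T$. From then on, $\dot\theta=-\min(\varepsilon,\sigma\theta)$. Consequently there is $T_*$, independent of $u_0\in\mathcal A$ and $\theta_0$, such that for $t\ge T_*$ we have $\theta\le1/3$, $\dot\theta=-\sigma\theta$ and $\|u[t]\|_2\le\delta+\eta\le3\delta$. Proposition 4.6(ii) now gives

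$$\|u[t+T_0]\|_2+\theta(t+T_0)\le e^{-\sigma T_0}\big(\|u[t]\|_2+\theta(t)\big),\qquad t\ge T_*.\tag{4.4}$$

*Step 4: the estimates.* The right sides of (4.3) are bounded, are Lipschitz on bounded sets, and vanish at $(u,\theta)=(0,0)$. So $\|U\|_\infty+|\dot\theta|\le C(\|u\|_2+\theta)$. On a bounded time interval, Gronwall's inequality then gives $\theta(t)\le C(\theta_0+\sup_{\tau\le t}\|u[\tau]\|_2)$.

By (2.2), $f(x,u)/u$ is bounded above. Lemma 3.1 therefore yields, for every $u_0\in L^\infty$, for $p=2,\infty$ and for $t\le T_*+T_0+1$,

$$\|u[t]\|_p+\theta(t)\le C(\|u_0\|_p+\theta_0),\qquad \|u[1]\|_\infty\le C(\|u_0\|_2+\theta_0).\tag{4.5}$$

For $u_0\in\mathcal A$, estimates (4.4) and (4.5) give (2.5) with $p=2$. The second estimate in (4.5), used on $[t-1,t]$, then gives (2.5) with $p=\infty$.

Now let $\|u_0\|_\infty>\rho$. By (4.1) and comparison, $\|u[t]\|_\infty\le e^{-\sigma t}\|u_0\|_\infty$ until the time $t_0$ at which this bound equals $\rho$. During that time $\theta\le1\le\rho^{-1}e^{-\sigma t}\|u_0\|_\infty$. Restarting at $t_0$ proves (2.5) with $p=\infty$ for all initial states. Applying this from time $1$ and using (4.5) proves it for $p=2$. ◁

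**Proof of Theorem 2.3(i):** Let $e$ be the first coordinate vector. Choose $g\in\mathcal G$ with $g\ge0$ and $g\ge R+1$ on $\overline{\Gamma_e}$. Let $\phi$ be any steady state with data $g$, so that $\phi\ge-R$. We show that $\phi\ge0$.

Let $x^\lambda$ be the reflection of $x$ in the plane $x_1=\lambda$. Define

$$D_\lambda=\{x\in\Omega:x^\lambda\in\Omega\},\qquad w_\lambda(x)=\phi(x)+\phi(x^\lambda).$$

Because $f$ is odd, $|\Delta w_\lambda|\le L|w_\lambda|$ in $D_\lambda$, with $L$ independent of $\lambda$. Let $m(\lambda)$ be the supremum of $(w_\mu)_-(x)$ over $\mu\le\lambda$ and $x\in D_\mu$, taken to be zero if there are no such points. Choosing $\mu=x_1$ shows that

$$\phi\ge-m(\lambda)/2\quad\text{in }\Omega\cap\{x_1\le\lambda\}.\tag{4.6}$$

It suffices to prove that $m\equiv0$.

Let $\mu\le\lambda$ and $x\in\partial D_\mu$. By symmetry we may assume that $x\in\partial\Omega$. There are three cases.

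* If $x^\mu\in\partial\Omega$, then $w_\mu(x)\ge0$.
* If $x^\mu\in\Omega$ and $x_1<\mu$, then $x\in\Gamma_e$ and $w_\mu(x)\ge1$.
* If $x^\mu\in\Omega$ and $x_1>\mu$, then $w_\mu(x)\ge-m(\lambda)/2$ by (4.6).

The Aleksandrov estimate [9, Theorem 9.1] bounds $\sup w_-$ by its boundary supremum plus $C\|\Delta w\|_{d}$. On the set $\{w_\mu<0\}$ it gives

$$\sup_{D_\mu}(w_\mu)_-\le\Big(\tfrac12+CL\,|\{w_\mu<0\}|^{1/d}\Big)\,m(\lambda).$$

Hence there is $\eta_0>0$ such that $m(\lambda)=0$ whenever $|\{w_\mu<0\}|\le\eta_0$ for all $\mu\le\lambda$.

We have $m(\lambda)=0$ for very negative $\lambda$. Suppose that $\lambda^*=\sup\{\lambda:m(\lambda)=0\}$ is finite. By continuity, $m(\lambda^*)=0$. From any point of $\Omega\cap\{x_1<\lambda^*\}$, moving in the direction $-e$ leads to a point of $\Gamma_e$. By (4.6) and the strong maximum principle, $\phi>0$ in that set.

Similarly, from any $x\in D_{\lambda^*}$ with $x_1<\lambda^*$, move in the direction $-e$ to the first point $a\in\partial D_{\lambda^*}$. Either $a\in\Gamma_e$ and $w_{\lambda^*}(a)\ge1$, or $a\in\Omega$ and $w_{\lambda^*}(a)\ge\phi(a)>0$. The strong maximum principle and symmetry give $w_{\lambda^*}>0$ in all of $D_{\lambda^*}$.

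By dominated convergence, $|\{w_\mu<0\}|\to0$ as $\mu\to\lambda^*$. So $m$ vanishes slightly beyond $\lambda^*$, a contradiction. Thus (b) holds. ◁

**Proof of Theorem 2.3(ii):** Put $\varepsilon=q^{-1/2}$. After a rotation, $\bar\Gamma\subset\{x_1<-4a\}$ with $0<a<1/4$. Choose a smooth domain $\Omega'$ with

$$\Omega\cap\{x_1>-2a\}\subseteq\Omega'\subseteq\Omega\cap\{x_1>-3a\}.$$

Choose a smooth $g_0:\partial\Omega'\to[0,2]$ that equals $2$ for $x_1\le-2a$ and $0$ for $x_1\ge-a$. On functions with trace $g_0$, consider

$$\mathcal E_\varepsilon(v)=\int_{\Omega'}\Big(\varepsilon|\nabla v|^2+\frac{(1-v^2)^2}{2\varepsilon}\Big)dx,\qquad\text{and set}\quad\Psi(v)=\sqrt2\int_0^v|1-\tau^2|\,d\tau .$$

We use the theorem of Owen, Rubinstein and Sternberg [22]. As $\varepsilon\to0$, sequences of bounded energy are relatively compact in $L^1$, and $\mathcal E_\varepsilon$ Gamma-converges in $L^1$. The limit is finite only at $v=1-2\cdot\mathbf 1_F$, with $F\subseteq\Omega'$ of finite perimeter, where it equals

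$$2\Psi(1)\operatorname{Per}(F;\Omega')+\int_{\partial\Omega'}|\Psi(g_0)-\Psi(v)| .$$

This is a constant plus $2\Psi(1)I(F)$, where, in the sense of traces,

$$I(F)=\operatorname{Per}(F;\Omega')+\int_{\partial\Omega'}\min\big(1,\Psi(g_0)/\Psi(1)\big)\,\mathbf 1_F .$$

Since $g_0=2$ on $\partial\Omega'\cap\Omega$, we have $I(F)\ge\operatorname{Per}(F;\Omega)$. Among sets of volume $|\Omega|/2$, the half-ball has the least perimeter in $\Omega$ [21]. So $I(F)\ge\omega_{d-1}$ whenever $|F|=|\Omega|/2$, where $\omega_{d-1}$ is the area of the equatorial disk. On the other hand, $F_0=\Omega\cap\{x_1>-a\}$ satisfies

$$|F_0|>|\Omega|/2,\qquad I(F_0)=\omega_{d-1}(1-a^2)^{(d-1)/2}<\omega_{d-1}.$$

Let $w$ minimize $\mathcal E_\varepsilon$ under the constraint $\int_{\Omega'}(1-v)\ge|\Omega|$. A recovery sequence for $F_0$ satisfies this constraint for small $\varepsilon$. If the constraint were active along a sequence $\varepsilon\to0$, compactness and the lower bound would give a set $F$ with $|F|=|\Omega|/2$ and $I(F)\le I(F_0)$, which is impossible. So, for small $\varepsilon$, $w$ is a steady state in $\Omega'$ with data $g_0$. It satisfies $w\ge-1$ by the maximum principle, and $\int_{\Omega'}w<0$ by the constraint.

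Now let $u_0=-1$ and let $U$ be any input. The function $Y=1+\sqrt2\,\varepsilon/(x_1+4a)$ is a supersolution for $x_1>-4a$, because

$$\Delta Y=q(Y-1)^3\le q(Y^3-Y).$$

It is infinite at $x_1=-4a$, so $u\le Y$ in $\Omega\cap\{x_1>-4a\}$. If $\sqrt2\,\varepsilon\le a$, it follows that $u\le g_0$ on $\partial\Omega'$. Therefore $u[t]\le w$ in $\Omega'$ for all $t$, and (a) fails. ◁

**Proof of Theorem 2.4:** Let $x^*$ be the reflection of $x$ in the plane $x_d=0$. We construct $f$ so that a difference between $u(t,x)$ and $u(t,x^*)$ near the center cannot be removed.

*Construction.* Let $J(\xi)=A\tau_+^4$, where $\tau=1-|\xi-(0,\dots,0,2)|^2$. For $\tau>0$,

$$\Delta J-J=A\tau^2\big(48(1-\tau)-8d\tau-\tau^2\big).$$

This is non-negative for $\tau\le\tau_0$, with some $\tau_0\in(0,1)$. Take $A=3\tau_0^{-4}$. Then we can choose a smooth $\chi\ge0$, compactly supported in $\{|\xi|<4,\ \xi_d>0\}$, with

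$$\Delta J-J+\chi\,\mathbf 1_{\{J\ge3\}}\ge0.\tag{4.7}$$

For small $r>0$ define

$$f(x,u)=-u^3+\beta(x)H(u),\qquad H(u)=\frac{2u^2}{r+u^2},\qquad \beta(x)=r^{-3/2}\big(\chi(x/r)-\chi(x^*/r)\big).$$

This $f$ is smooth and satisfies (2.2). Let $\Lambda\ge0$ solve $-\Delta\Lambda=2|\beta|$ with zero boundary values. Since $d\ge2$, the Green's function bound gives $\Lambda\le C\sqrt r\log(1/r)$, which tends to zero with $r$.

*Steady states.* Let $\phi_0$ solve $\Delta\phi_0=\phi_0^3$ with data $1$. It is positive on $\bar\Omega$. By the maximum principle, any steady state $\phi$ with data $\pm1$ satisfies $|\phi\mp\phi_0|\le\Lambda$. So $\phi$ has the stated sign for small $r$.

*Obstruction.* Let $u_0(x)=\sqrt r\,J(x/r)$ and let $U$ be any input. The function $Y=\sqrt{2d+8}/(1-|x|^2)$ satisfies $\Delta Y\le Y^3$. Hence $\pm(Y+\Lambda)$ are a supersolution and a subsolution, and they are infinite on $\partial\Omega$. It follows that $|u|\le C_0$ for $|x|\le1/2$, with $C_0$ independent of $t$, $U$ and small $r$.

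In the half-ball $\{|x|<1/2,\ x_d>0\}$ we have $\beta\ge0$. There, the function $w(t,x)=u(t,x)-u(t,x^*)$ satisfies

$$w_t=\Delta w-cw+\beta\big(H(u(t,x))+H(u(t,x^*))\big)\ge\Delta w-cw+\beta H(w/2),$$

where $0\le c\le3C_0^2$. The inequality holds because $H\ge0$ increases with $|u|$, and one of the two values of $u$ has modulus at least $|w|/2$.

The function $\Phi=8C_0\big(|x|^2+d\,x_d(1-x_d)\big)$ is harmonic and non-negative in the half-ball, and it is at least $2C_0$ on $|x|=1/2$. For small $r$ we have $\Phi\le\sqrt r$ on $|x|\le4r$, and $3C_0^2r^2\le1$.

Put $\underline w=\sqrt r\,J(x/r)-\Phi$. Where $J(x/r)\ge3$ we have $\underline w\ge2\sqrt r$, and so $H(\underline w/2)\ge1$. By (4.7),

$$\Delta\underline w-c\underline w+\beta H(\underline w/2)\ge r^{-3/2}\big(\Delta J-J+\chi\,\mathbf 1_{\{J\ge3\}}\big)(x/r)\ge0 .$$

Also $\underline w\le w$ at $t=0$ and on the boundary of the half-ball. By comparison, $w\ge\underline w$ for all $t$. Thus $u(t,x)-u(t,x^*)\ge2\sqrt r$ on the fixed ball $\{J(x/r)\ge3\}$, and (a) fails. ◁

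## 5. Concluding Remarks

For odd nonlinearities with superlinear damping, the number of unstable modes plays no role in global stabilizability. What matters is whether a large boundary value forces all steady states to be non-negative. In dimensions above one this depends on the geometry of the actuated region, and the symmetry of the nonlinearity is essential for the criterion.

Several questions remain. The proof gives no bounds on the number of actuators, the number of measurements or the constant $G$. We do not know whether a linear feedback can replace (4.3). The case of a cap equal to a hemisphere is not covered by Theorem 2.3. Finally, by Theorem 2.4, a criterion for general nonlinearities in several dimensions must involve more than the two sign conditions.
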